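\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\walpha}{\widehat{\alpha}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\lot}{\otimes^{\mathrm{L}}}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\title{Resurgence via local regularity}
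\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bocci and Harbourne bounded the resurgence of a zero-dimensional scheme by its regularity divided by its Waldschmidt constant. This bound fails in positive dimension. We prove that it holds for every arrangement of linear subspaces, with arbitrary dimensions, multiplicities and intersections, and for every monomial ideal, once the ratio is maximized over the flats of the arrangement. The source of the bound is a membership criterion: a polynomial lies in a product of such ideals if its order along each flat is at least the sum of their regularities at that flat.

The criterion also shows that regularity is subadditive on products when the local ideals away from the origin have linear resolutions. In particular, $\reg(I^r)\le r\reg(I)$ for disjoint fat linear subspaces of any dimension. Finally, we answer a question of DiPasquale, Francisco, Mermin, and Schweig on finite projective planes.
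\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $I$ be a nonzero proper homogeneous ideal in $S=\kk[x_1,\ldots,x_n]$, where $\kk$ is an infinite field of any characteristic, and put $\m=(x_1,\ldots,x_n)$. Membership in the symbolic power $I^{(s)}=\bigcap_{Q\in\Ass(I)}(I^sS_Q\cap S)$ is decided at the associated primes of $I$, and for a radical ideal it is a matter of orders of vanishing. Membership in $I^r$ has no such description. The \emph{containment problem} asks when the first condition forces the second. Two numbers summarize the answer. They are the resurgence of Bocci and Harbourne~\cite{BH10} and the asymptotic resurgence of Guardo, Harbourne, and Van Tuyl~\cite{GHV13},
\[
\rho(I)=\sup\Big\{\frac sr: I^{(s)}\not\subseteq I^r\Big\},\qquad
\rho_a(I)=\sup\Big\{\frac sr: I^{(st)}\not\subseteq I^{rt}\text{ for all }t\gg0\Big\}.
\]

Write $\alpha(I)$ and $\omega(I)$ for the least and greatest degrees of a minimal generator, and $\walpha(I)=\lim\alpha(I^{(s)})/s$ for the Waldschmidt constant. The basic tool for ideals of points is the estimate
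\begin{equation}\label{eq:BH}
\frac{\alpha(I)}{\walpha(I)}\le\rho(I)\le\frac{\reg(I)}{\walpha(I)},
\end{equation}
proved in~\cite{BH10} for zero-dimensional schemes. For smooth schemes of any dimension, \cite{GHV13} gives the asymptotic counterpart $\rho_a(I)\le\omega(I)/\walpha(I)$. DiPasquale, Francisco, Mermin, and Schweig~\cite{DFMS19} observed that both upper bounds fail for singular schemes of positive dimension, and pointed to the lack of methods for such schemes. They supplied one for the asymptotic resurgence, by proving that
\[
\rho_a(I)=\sup_v\frac{v(I)}{\widehat v(I)},\qquad\text{where}\quad \widehat v(I)=\lim_{s\to\infty}\frac{v(I^{(s)})}{s}
\]
and $v$ ranges over the discrete valuations supported on $I$.

Less is known about the resurgence itself. The passage from $\rho_a(I)$ to $\rho(I)$ in \cite[Proposition~4.19]{DFMS19} and~\cite{DD21} depends on comparing the powers of $I$ with their integral closures. The recent theorem that $\rho(I)<h$ for radical ideals of big height $h\ge2$~\cite{BHM26} is very general, but it does not determine $\rho(I)$ as~\eqref{eq:BH} often does. The following example suggests how~\eqref{eq:BH} should be repaired.

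\begin{example}\label{ex:intro}
The ideal $J=(abd,acd,bcd)$ of \cite[Example~1.1]{DFMS19} has $\rho(J)=\frac43$, whereas $\reg(J)/\walpha(J)=\frac65$. Setting $d=1$ turns $J$ into $(ab,ac,bc)$, which has regularity $2$ and Waldschmidt constant $\frac32$. The other proper ideals obtained by setting variables equal to $1$ are, up to symmetry, $(d)$, $(a,b)$, and $d(a,b)$, and each has ratio $1$. So $\rho(J)$ is the largest of the \emph{local} Bocci--Harbourne ratios.
\end{example}

We show that the largest local ratio is an upper bound for a wide class of ideals, which we call \emph{conical} (Definition~\ref{d:conical}). The class contains every ideal built from linear ideals by sums, products, and intersections. Thus it contains the ideals of all subspace arrangements with multiplicities, and all ideals generated by products of linear forms. A conical ideal $I$ comes with a finite set of linear ideals, its \emph{flats}. Near a flat $P$ it is generated by a homogeneous ideal $I(P)$ in the linear forms of $P$.

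Let $\ord_P$ be the $P$-adic order. Our main result, Theorem~\ref{t:main}, implies that for conical ideals $I_1,\ldots,I_r$ and $f\in S$,
\begin{equation}\label{eq:membership}
\ord_P(f)\ge\sum_{i=1}^r\reg I_i(P)\ \text{ for every flat }P
\quad\Longrightarrow\quad f\in I_1\cdots I_r.
\end{equation}
The conclusion concerns the product itself and not its integral closure, and there is no error term of Brian\c{c}on--Skoda type. Writing $\walpha_P(I)=\lim\ord_P(I^{(s)})/s$, we deduce in Theorem~\ref{t:resurgence} that
\[
\max_P\frac{\alpha(I(P))}{\walpha_P(I)}\le\rho_a(I)\le\max_P\frac{\omega(I(P))}{\walpha_P(I)}
\qquad\text{and}\qquad
\rho(I)\le\max_P\frac{\reg I(P)}{\walpha_P(I)}.
\]
For fat points this recovers~\eqref{eq:BH}. More generally, it shows that~\eqref{eq:BH} holds unchanged for disjoint fat linear subspaces of any dimension.

The upper bound in~\eqref{eq:BH} rests on the inequality $\reg(I^r)\le r\reg(I)$, due to Chandler~\cite{Cha97} and to Geramita, Gimigliano, and Pitteloud~\cite{GGP95} for $\dim S/I\le1$. Extensions to products, such as those in~\cite{Sid02,EHU06}, also require a locus of small dimension, and the inequality is false in general (Example~\ref{ex:terai}). We reverse the order of deduction. In Theorem~\ref{t:regularity} we derive from~\eqref{eq:membership} that
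\[
\reg(I_1\cdots I_r)\le\reg(I_1)+\cdots+\reg(I_r)
\]
whenever the ideals $I_i(P)$ with $P\ne\m$ have linear resolutions. There is no restriction on dimensions or intersections. The statement contains the case of fat points, as well as the theorems of Conca and Herzog~\cite{CH03} that products of linear ideals, and products of polymatroidal ideals, have linear resolutions.

Two earlier results are close to~\eqref{eq:membership}. When each $I_i$ is a linear ideal, it is the primary decomposition found in~\cite{CH03}. For two squarefree monomial ideals it is related to the topological Hall theorem of Aharoni and Haxell~\cite{AH00}, in the homological form due to Meshulam~\cite{Mes01}, and that theorem was our model (Remark~\ref{r:hall}). Ideals built from linear ideals were studied by Derksen and Sidman~\cite{DS04}. The use of inexact complexes made from a free resolution to study powers is well established; see~\cite{Sid02}, and~\cite{EHL22} for saturation bounds for smooth complex varieties. The new point here is to handle homology supported in arbitrary dimension, which we do by lifting $f$ compatibly along all chains of flats. This step needs the flats to be linear, and we do not obtain a bound for arbitrary homogeneous ideals.

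Section~\ref{s:monomial} treats monomial ideals, where the multigrading makes the argument short and gives a finer statement. Section~\ref{s:examples} contains monomial examples and applications. There we also show that $\rho\neq\rho_a$ for the edge ideal of every finite projective plane and that the difference tends to infinity, as proposed in \cite[Question~3.6 and Remark~3.7]{DFMS19}. The main results are proved in Section~\ref{s:main}.

\section{Resurgence for monomial ideals}\label{s:monomial}

We start with a complex that detects membership in a product, and a computation of its local cohomology. Both are used again in Section~\ref{s:main}.

\begin{notation}\label{n:complex}
Let $A$ be a standard graded polynomial ring over $\kk$, with homogeneous maximal ideal $\n$. For a nonzero homogeneous ideal $J\subseteq A$, let $t_j(J)$ be the largest degree in which $\Tor_j^A(J,\kk)$ is nonzero, and $-\infty$ if there is none. Thus $\omega(J)=t_0(J)$ and $\reg(J)=\max_j(t_j(J)-j)$. We allow $J=A$, for which $\alpha=\omega=\reg=0$. We say that $J$ has a \emph{linear resolution} if $\alpha(J)=\reg(J)$.

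Given nonzero homogeneous ideals $J_1,\ldots,J_r$, let $F$ be the tensor product over $A$ of their minimal free resolutions. Multiplication gives a map $F_0\to A$ with image $J_1\cdots J_r$. Put
\[
C(J_1,\ldots,J_r)=(\cdots\to F_1\to F_0\to A\to0),
\]
with $A$ in cohomological degree $0$ and $F_j$ in degree $-1-j$. Its cohomology in degree $0$ is $A/J_1\cdots J_r$.

For an ideal $\mathfrak a$ generated by variables, $\RG_{\mathfrak a}$ denotes the tensor product with the complexes $A\to A[x^{-1}]$, one for each of these variables. The cohomology of $\RG_{\mathfrak a}N$ is written $H^i_{\mathfrak a}(N)$.
\end{notation}

\begin{lemma}\label{l:local}
Suppose $A$ has $c\ge1$ variables and $C=C(J_1,\ldots,J_r)$. Then $H^0_\n(C)$ is a graded subquotient of
\[
H^c_\n(A)\otimes_\kk\bigoplus_{j_1+\cdots+j_r=c-1}\Tor_{j_1}^A(J_1,\kk)\otimes_\kk\cdots\otimes_\kk\Tor_{j_r}^A(J_r,\kk).
\]
If the $J_i$ are monomial ideals, this holds for the $\ZZ^c$-grading.
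\end{lemma}

\begin{proof}
The terms of $C$ are free, so they have local cohomology only in degree $c$. Hence $H^0_\n(C)$ is the cohomology in degree $-c$ of the complex obtained by applying $H^c_\n$ to each term. It is therefore a subquotient of $H^c_\n(F_{c-1})$, which is the displayed module.
\end{proof}

For $U\subseteq\{1,\ldots,n\}$, put $P_U=(x_k:k\in U)$. If $I$ is a monomial ideal, let $I(P_U)\subseteq\kk[x_k:k\in U]$ be the ideal obtained by setting the other variables equal to $1$. These are the contractions used in \cite[Section~2]{DFMS19}.

\begin{theorem}\label{t:monomial}
Let $I_1,\ldots,I_r$ be nonzero monomial ideals, and suppose that $\mathbf x^{\mathbf w}\notin I_1\cdots I_r$. Then there are a nonempty set $U$, integers $j_i\ge0$ with $j_1+\cdots+j_r=|U|-1$, and vectors $\mathbf b_i\in\N^U$ with $\Tor_{j_i}(I_i(P_U),\kk)_{\mathbf b_i}\ne0$, such that
\[
\mathbf w|_U+(1,\ldots,1)\le\mathbf b_1+\cdots+\mathbf b_r.
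\]
\end{theorem}

\begin{proof}
Put $C=C(I_1,\ldots,I_r)$, so that $H^0(C)_{\mathbf w}\neq0$. For any $\ZZ^n$-graded complex $N$ and any $k$, the sequence
\[
H^0(\RG_{(x_k)}N)_{\mathbf w}\to H^0(N)_{\mathbf w}\to H^0(N[x_k^{-1}])_{\mathbf w}
\]
is exact. If its middle term is nonzero, so is one of the outer terms. Applying this for $k=1,\ldots,n$ in turn, we find a set $U$ with
\[
H^0_{P_U}\big(C[x_k^{-1}:k\notin U]\big)_{\mathbf w}\ne0.
\]
Once the variables outside $U$ are inverted, $I_i$ is generated by $I_i(P_U)$. So the localized complex is homotopy equivalent, as a multigraded complex, to
\[
C_U\otimes_\kk\kk[x_k^{\pm1}:k\notin U],\qquad C_U=C(I_1(P_U),\ldots,I_r(P_U)).
\]
The complex $C_\varnothing=(\kk\to\kk)$ is exact, so $U\neq\varnothing$ and $H^0_{P_U}(C_U)_{\mathbf w|_U}\ne0$. The top local cohomology of a polynomial ring lives in multidegrees at most $(-1,\ldots,-1)$, so Lemma~\ref{l:local} gives the $j_i$ and the $\mathbf b_i$.
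\end{proof}

\begin{corollary}\label{c:monomial}
Let $I_1,\ldots,I_r$ be nonzero monomial ideals and $f\in S$. If $\ord_{P_U}(f)\ge\sum_i\reg I_i(P_U)$ for every nonempty $U$, then $f\in I_1\cdots I_r$.
\end{corollary}

\begin{proof}
Each monomial $\mathbf x^{\mathbf w}$ of $f$ satisfies the hypothesis. If one lies outside the product, summing the coordinates in Theorem~\ref{t:monomial} gives
\[
\sum_{k\in U}w_k\le\sum_i\big(\reg I_i(P_U)+j_i\big)-|U|=\sum_i\reg I_i(P_U)-1,
\]
which is a contradiction.
\end{proof}

\begin{remark}\label{r:hall}
Take $r=2$, $\mathbf w=(1,\ldots,1)$, and $I_1,I_2$ squarefree. Let $\Delta_i$ be the simplicial complex of sets whose complement supports a monomial of $I_i$. Then $\mathbf x^{\mathbf w}\in I_1I_2$ exactly when $\{1,\ldots,n\}$ is the union of a face of $\Delta_1$ and a face of $\Delta_2$. By Hochster's formula, Theorem~\ref{t:monomial} says that this can fail only if the join $\Delta_1|_U*\Delta_2|_U$ has reduced homology in degree $|U|-2$ for some $U$. This is the kind of obstruction that appears in the topological Hall theorem~\cite{AH00,Mes01}.
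\end{remark}

We may also sum the coordinates with weights, chosen separately for each $U$. This gives an upper bound for $\rho(I)$ in terms of the skew Waldschmidt constants of~\cite{DFMS19}. Let $V_U$ be the set of monomial valuations $v$ with $v(x_k)$ a positive integer for $k\in U$ and $v(x_k)=0$ otherwise. For $v\in V_U$, put
\[
\reg_v(I)=\max\Big\{v(\mathbf x^{\mathbf b})-\frac{j}{|U|-1}\sum_{k\in U}v(x_k)\ :\ \Tor_j(I(P_U),\kk)_{\mathbf b}\ne0\Big\}.
\]
When $|U|=1$ only $j=0$ occurs, and the second term is omitted.

\begin{corollary}\label{c:weighted}
If $I$ is a nonzero proper monomial ideal, then
\[
\rho(I)\le\max_{U:\,I\subseteq P_U}\ \inf_{v\in V_U}\frac{\reg_v(I)}{\widehat v(I)}.
\]
\end{corollary}

\begin{proof}
Let $\mathbf x^{\mathbf w}\in I^{(s)}\smallsetminus I^r$, and apply Theorem~\ref{t:monomial} with every $I_i=I$. Some $\mathbf b_i$ is nonzero, so $I\subseteq P_U$. For every $v\in V_U$ we have
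\[
s\,\widehat v(I)\le v(\mathbf x^{\mathbf w})\le\sum_iv(\mathbf x^{\mathbf b_i})-\sum_{k\in U}v(x_k)\le r\reg_v(I).
\]
The first inequality, and the fact that $\widehat v(I)>0$, are \cite[Lemmas~4.5 and~4.8]{DFMS19}.
\end{proof}

For instance, $I=(x,yz)$ has $\reg(I)/\walpha(I)=2$. With the weights $(2,1,1)$ we get $\reg_v(I)=\widehat v(I)=2$, and Corollary~\ref{c:weighted} gives the true value $\rho(I)=1$.

\section{Counterexamples and special cases}\label{s:examples}

Our first example shows that the local conditions in Corollary~\ref{c:monomial} cannot be weakened to local membership in the product.

\begin{example}\label{ex:terai}
This example is due to Terai; see~\cite{Con00}. Let $I$ be the Stanley--Reisner ideal of the six-vertex triangulation of the real projective plane, in characteristic different from $2$. It is generated by ten cubics, and $\reg(I)=3$. No two generators have disjoint supports, so $f=x_1\cdots x_6\notin I^2$, although $\deg f=2\reg(I)$.

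Setting any one variable equal to $1$ turns $I$ into the edge ideal of a five-cycle, whose square contains the product of its five variables. So $f$ lies in the saturation of $I^2$. The hypothesis of Corollary~\ref{c:monomial} fails at the primes of height five. There the local regularity is $3$, while $f$ has order $5<6$.
\end{example}

Local regularities can often be bounded even when the powers of an ideal are hard to describe. Polymatroidal ideals have linear resolutions~\cite{CH03}, and setting variables equal to $1$ preserves the polymatroidal property~\cite{HRV13}. For their intersections we obtain a Brian\c{c}on--Skoda statement that is independent of the number of variables.

\begin{proposition}\label{p:polymatroid}
Let $I=J_1\cap\cdots\cap J_k$, where the $J_i$ are proper polymatroidal ideals. Then for every $r\ge1$,
\[
\overline{I^{kr}}\subseteq\overline{J_1^{kr}}\cap\cdots\cap\overline{J_k^{kr}}\subseteq I^r.
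\]
In particular, $\rho(I)\le k\rho_a(I)$.
\end{proposition}

\begin{proof}
The first containment is clear. For monomial ideals one has $\reg(J\cap J')\le\reg(J)+\reg(J')$, by Kalai and Meshulam~\cite{KM06} in the squarefree case and Herzog~\cite{Her07} in general. So if $f$ lies in the middle ideal and $P=P_U$, then
\[
\ord_P(f)\ge kr\max_i\alpha(J_i(P))\ge r\sum_i\reg J_i(P)\ge r\reg I(P).
\]
Corollary~\ref{c:monomial} gives $f\in I^r$. Finally, if $I^{(s)}\not\subseteq I^r$ then $I^{(s)}\not\subseteq\overline{I^{kr}}$, and so $s/(kr)\le\rho_a(I)$ by \cite[Corollary~4.14]{DFMS19}.
\end{proof}

Applied to the product of the variables, the proposition says that $k$ matroids on one ground set, each with $kr$ disjoint bases, have $r$ disjoint common spanning sets. Problems of this kind for two matroids were studied by topological methods in~\cite{AB06}.

For squarefree ideals in general, no constant multiple of $\rho_a$ bounds $\rho$. Let $I_q$ be the ideal generated by the lines of a projective plane of order $q$, with one variable for each point. Question~3.6 of~\cite{DFMS19} asks whether $\rho_a(I_q)\ne\rho(I_q)$ always holds, and Remark~3.7 there conjectures that the difference tends to infinity. Both follow quickly from the greedy bound for set cover.

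\begin{proposition}\label{p:planes}
For every finite projective plane,
\[
\rho_a(I_q)\le H_{q+1}:=1+\frac12+\cdots+\frac1{q+1}
\qquad\text{and}\qquad
\rho(I_q)\ge\frac{q+1}2.
\]
Moreover, $\rho_a(I_q)<\rho(I_q)$ for every $q$. Both $\rho(I_q)-\rho_a(I_q)$ and $\rho(I_q)/\rho_a(I_q)$ tend to infinity with $q$.
\end{proposition}

\begin{proof}
The second inequality is noted in~\cite{DFMS19}. It holds because any two lines meet, while a set meeting every line has at least $q+1$ points.

For the first, give the points weights $\mathbf w\in\N^n$. Let $\tau$ be the least weight of a set meeting every line, and let $\tau^*$ be the value of the linear programming relaxation. Then $\mathbf x^{\mathbf w}\in I_q^{(s)}$ if and only if $\tau\ge s$. By linear programming duality, $\mathbf x^{\mathbf w}\in\overline{I_q^r}$ if and only if $\tau^*\ge r$. Chv\'atal's theorem~\cite{Chv79} says that $\tau\le H_d\,\tau^*$ for a weighted covering problem in which each set covers at most $d$ elements. Each point lies on $q+1$ lines, so $I_q^{(s)}\subseteq\overline{I_q^r}$ whenever $s\ge rH_{q+1}$. Now apply \cite[Corollary~4.14]{DFMS19}.

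Since $H_5=\frac{137}{60}<\frac52$, we have $H_{q+1}<\frac{q+1}2$ for all $q\ge4$. The planes of orders $2$ and $3$ are unique, and for them the strict inequality is in \cite[Example~3.1 and the paragraph after Question~3.5]{DFMS19}. The last assertion follows from $H_{q+1}\le1+\ln(q+1)$.
\end{proof}

\section{Resurgence and local regularity}\label{s:main}

We now give up the multigrading. A \emph{linear ideal} is an ideal $P$ generated by linear forms. We write $[P]_1$ for its space of linear forms and $A_P\subseteq S$ for the polynomial ring they generate.

Fix a finite set $\LL$ of linear ideals that contains $0$ and is closed under sums. We call its members \emph{flats}. Every prime $Q$ of $S$ contains a largest flat, which we denote by $Q^\flat$.

\begin{definition}\label{d:conical}
A nonzero ideal $I\subseteq S$ is \emph{conical} with respect to $\LL$ if for each $P\in\LL$ there is a homogeneous ideal $I(P)\subseteq A_P$ such that
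\[
IS_Q=I(P)S_Q\quad\text{for every prime $Q$ with }Q^\flat\subseteq P.
\]
\end{definition}

Taking $Q=P$ shows that $I(P)$ is unique and that $\ord_P(I)=\alpha(I(P))$. We have $I(0)=\kk$, and $I=I(P)S$ for the largest flat $P$, so $I$ is homogeneous. An ideal stays conical when $\LL$ is enlarged: for a new flat $P$, take $I(P)=I(P^\flat)A_P$. Thus finitely many conical ideals can always be given a common set of flats.

A nonzero flat $L$ is conical, with $L(P)=L\cap A_P$ if $L\subseteq P$ and $L(P)=A_P$ otherwise. Sums, products, and intersections of conical ideals are conical, since these operations commute with the flat extensions $A_P\to S_Q$. This accounts for the examples in the introduction, and for monomial ideals the notation agrees with that of Section~\ref{s:monomial}.

\begin{theorem}\label{t:main}
Let $I_1,\ldots,I_r$ be conical with respect to $\LL$. For a flat $P$ of height $c\ge1$, put
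\[
\delta_P=\max_{j_1+\cdots+j_r=c-1}\ \sum_{i=1}^r\big(t_{j_i}(I_i(P))-j_i\big)\ \le\ \sum_{i=1}^r\reg I_i(P).
\]
If $f\in S$ satisfies $\ord_P(f)\ge\delta_P$ for every nonzero flat $P$, then $f\in I_1\cdots I_r$.
\end{theorem}

The plan is to write $f$ as a boundary in the complex of Notation~\ref{n:complex}, one flat at a time. Example~\ref{ex:terai} shows that it is not enough to do this at each flat separately. The choices must agree up to homotopy, the homotopies must agree in turn, and so on along every chain of flats. We will make the choices at $P$ homogeneous and defined over $A_P$, so that the obstruction at the next flat has a degree to which Lemma~\ref{l:local} applies.

For a prime $\q$ of $A_P$, write $\q^\flat=(\q S)^\flat$. This is the largest flat whose linear forms lie in $\q$. It is contained in $P$, with equality only when $\q$ is the homogeneous maximal ideal.

\begin{lemma}\label{l:compatible}
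Let $I$ be conical and let $P'\subseteq P$ be flats. Then $I(P)\subseteq I(P')A_P$, with equality after localizing at any prime $\q$ of $A_P$ such that $\q^\flat\subseteq P'$.
\end{lemma}

\begin{proof}
For such a prime put $Q=\q S$. Both ideals extend to $IS_Q$ under the faithfully flat map $(A_P)_\q\to S_Q$, so they agree at $\q$. This applies to the prime generated by $[P']_1$. That prime contains every associated prime of $I(P')A_P$, and the inclusion follows.
\end{proof}

We need models for our complexes on which the comparison maps commute exactly, and not only up to homotopy.

\begin{notation}\label{n:models}
Fix $I_1,\ldots,I_r$ as in Theorem~\ref{t:main}. Let $P'\subseteq P$ be flats, and put $A=A_P$ and $J_i=I_i(P')A$.

\smallskip
(1) Let $T$ be the Koszul complex of the $A^{\otimes r}$-module $J_1\otimes_\kk\cdots\otimes_\kk J_r$ with respect to the linear forms defining the diagonal. Explicitly,
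\[
T_j=J_1\otimes_\kk\cdots\otimes_\kk J_r\otimes_\kk\textstyle\bigwedge^j\big([P]_1^{\oplus(r-1)}\big),
\]
where a form $\ell$ in the $i$th copy of $[P]_1$ has degree one and acts as $\ell^{(i+1)}-\ell^{(1)}$. The superscript indicates the tensor factor. We let $A$ act through the first factor. Define $C[P',P]$ by appending the multiplication map $T_0\to A$ to $T$, with $A$ in cohomological degree $0$.

Let $F^{(i)}$ be the minimal free resolution of $J_i$. The same Koszul construction on $F^{(1)}\otimes_\kk\cdots\otimes_\kk F^{(r)}$ maps quasi-isomorphically both to $T$ and to $F^{(1)}\otimes_A\cdots\otimes_AF^{(r)}$. Hence $T$ represents $J_1\lot_A\cdots\lot_AJ_r$, naturally in the $J_i$, and $C[P',P]$ is isomorphic to $C(J_1,\ldots,J_r)$ in the derived category of graded $A$-modules.

\smallskip
(2) Fix once and for all a total order on $\LL$ and an ordered basis of $[L]_1$ for each flat $L$. For $0\ne L\subseteq P$, let $\check C(L)$ be the \v{C}ech complex
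\[
\bigoplus_aA[\ell_a^{-1}]\to\bigoplus_{a<b}A[(\ell_a\ell_b)^{-1}]\to\cdots
\]
on that basis, starting in degree $0$. It receives a natural map from $A$. Put
\[
E[P',P]=\bigotimes_{L\subseteq P,\ L\not\subseteq P'}\check C(L),
\qquad
G[P',P]=C[P',P]\otimes_AE[P',P].
\]
The first tensor product is over $A$ and runs over flats $L$. In particular, $G[P,P]=C[P,P]$.

\smallskip
(3) For flats $P''\subseteq P'\subseteq P\subseteq P'''$ there is a \emph{transition map}
\[
G[P',P]\to G[P'',P'''].
\]
On $C$ it is given by inclusions, using Lemma~\ref{l:compatible}. On $E$ it is given by inclusions and by the maps $A_{P'''}\to\check C(L)$ for the new factors. Transition maps are graded $A_P$-linear chain maps, and a composite of transition maps is a transition map. We omit them from the notation.

\smallskip
(4) Let $\tau=(P_1\subsetneq\cdots\subsetneq P_s)$ run over the chains of flats strictly contained in $P$, including the empty chain. Write $|\tau|=s$ and $\min\tau=P_1$, with $\min\varnothing=P$. Define a complex $N_P$ of graded $A$-modules by
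\[
N_P^k=\bigoplus_\tau G[\min\tau,P]^{\,k-|\tau|},\qquad
(D\xi)_\tau=(-1)^{s}\Big(d\xi_\tau-\sum_{i=1}^s(-1)^{i-1}\xi_{\tau\smallsetminus P_i}\Big),
\]
where $d$ is the differential of $G$. The alternating sum is a simplicial coboundary that commutes with $d$, so $D^2=0$.
\end{notation}

\begin{lemma}\label{l:obstruction}
The complex $N_0$ is exact. If $P\ne0$, then $H^0(N_P)$ vanishes in all degrees $e\ge\delta_P$.
\end{lemma}

\begin{proof}
We have $N_0=C[0,0]=(\kk\xrightarrow{=}\kk)$. Suppose $P\ne0$. Put $A=A_P$ and $C=C[P,P]$, and let $\n$ be the homogeneous maximal ideal of $A$. Projection to the empty chain is a chain map $\pi:N_P\to C$. We claim that both of the graded maps
\begin{equation}\label{eq:roof}
N_P\longleftarrow\RG_\n N_P\xrightarrow{\ \pi\ }\RG_\n C
\end{equation}
are quasi-isomorphisms.

A bounded complex $N$ over a Noetherian ring is exact if $N\lot\kappa(\q)$ is exact for every prime $\q$, where $\kappa(\q)$ is the residue field; no finite generation is needed~\cite{Fox79}. So we may check the claim on these derived fibers. The complexes $\check C(L)$ consist of flat modules. If $[L]_1\subseteq\q$ then $\check C(L)\otimes\kappa(\q)=0$, and otherwise $\kappa(\q)\to\check C(L)\otimes\kappa(\q)$ is a quasi-isomorphism. Together with Lemma~\ref{l:compatible}, this gives two cases for a flat $P'\subseteq P$.
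\begin{enumerate}
\item If $\q^\flat\not\subseteq P'$, then $\check C(\q^\flat)$ is a factor of $E[P',P]$, so the fiber of $G[P',P]$ at $\q$ is exact.
\item If $\q^\flat\subseteq P'$, then the transition map $C\to G[P',P]$ is a quasi-isomorphism on the fiber at $\q$.
\end{enumerate}

Filter $N_P$ by the length of the chains. Suppose $\q\ne\n$, so that $\q^\flat\subsetneq P$. By (1) and (2), the first page of the spectral sequence for the fiber of $N_P$ is the augmented cochain complex of the order complex of
\[
\{L\in\LL:\q^\flat\subseteq L\subsetneq P\},
\]
with constant coefficients $H^*(C\lot\kappa(\q))$. This poset has a least element, so its order complex is a cone. Hence the fiber of $N_P$ at $\q$ is exact. If $\q=\n$, then (1) applies to every nonempty chain, so $\pi$ is a quasi-isomorphism on the fiber at $\n$. Applying $\RG_\n$ leaves the fiber at $\n$ unchanged and makes every other fiber exact. This proves the claim about~\eqref{eq:roof}.

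Thus $H^0(N_P)\cong H^0_\n(C)$. Let $c$ be the height of $P$. Since $H^c_\n(A)$ lives in degrees at most $-c$, Lemma~\ref{l:local} shows that $H^0_\n(C)$ lives in degrees at most $\delta_P+(c-1)-c=\delta_P-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For each flat $P$, consider the graded vector space
\[
M_P=\{g\in A_P:\ord_L(g)\ge\delta_L\text{ for all flats }0\neq L\subseteq P\}.
\]
If $P\ne0$, it lives in degrees at least $\delta_P$.

We first explain how to extend linear maps from one of these spaces to a larger one. Since $\kk$ is infinite, there is a symmetric bilinear form on $S_1$ that is nondegenerate on $[P]_1$ for every flat $P$. For $P'\subseteq P$, let $W(P',P)$ be the orthogonal complement of $[P']_1$ in $[P]_1$. Then
\begin{equation}\label{eq:transitive}
W(P',P''')=W(P',P)\oplus W(P,P''')\qquad\text{for }P'\subseteq P\subseteq P'''.
\end{equation}
Every $g\in A_P$ is uniquely a sum $\sum_ag_aw_a$, where $g_a\in A_{P'}$ and the $w_a$ are the monomials in a basis of $W(P',P)$. For $0\ne L\subseteq P'$ we have $\ord_L(g)=\min_a\ord_L(g_a)$. So if $g\in M_P$, then every $g_a\in M_{P'}$. A graded $\kk$-linear map $h:M_{P'}\to G[P'',P']$ therefore induces a graded map
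\[
M_P\to G[P'',P],\qquad g\mapsto\sum_aw_a\,h(g_a),
\]
which does not depend on the basis of $W(P',P)$. We call it the \emph{extension} of $h$. Extension commutes with $d$ and with the transition maps that decrease $P''$. By~\eqref{eq:transitive}, extending in two steps is the same as extending in one.

Let $h_\varnothing:M_P\to G[P,P]^0=A_P$ be the inclusion. Its values are cocycles, and the extension of $h_\varnothing$ is again $h_\varnothing$. We now construct, for each nonempty chain of flats $\sigma=(P_1\subsetneq\cdots\subsetneq P_s)$, a graded $\kk$-linear map
\[
h_\sigma:M_{P_s}\to G[P_1,P_s]^{-s}
\]
such that
\begin{equation}\label{eq:homotopy}
d\,h_\sigma=\sum_{i=1}^s(-1)^{i-1}h_{\sigma\smallsetminus P_i}.
\end{equation}
Each term on the right is viewed as a map $M_{P_s}\to G[P_1,P_s]$ by extension and transition.

We use induction on the largest member of the chain. Fix a flat $P$, and suppose $h_\tau$ has been constructed for all chains $\tau$ of flats strictly contained in $P$. Let $g\in M_P$ be homogeneous of degree $e$. Extending each $h_\tau$ to $M_P$, we get an element
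\[
\eta=(h_\tau(g))_\tau\in N_P^0
\]
of degree $e$. Equation~\eqref{eq:homotopy} is preserved by extension, and it says exactly that $D\eta=0$. Either $P=0$ or $e\ge\delta_P$, so Lemma~\ref{l:obstruction} gives $\xi\in N_P^{-1}$ of degree $e$ with $D\xi=\eta$. Choose such a $\xi$ for each $g$ in a homogeneous basis of $M_P$, set $h_{\tau\cup P}(g)=\xi_\tau$, and extend linearly. For $\tau=(P_1\subsetneq\cdots\subsetneq P_s)$, the $\tau$-component of $D\xi=\eta$ reads
\[
d\,h_{\tau\cup P}=\sum_{i=1}^s(-1)^{i-1}h_{(\tau\smallsetminus P_i)\cup P}+(-1)^sh_\tau.
\]
This is~\eqref{eq:homotopy} for the chain $\tau\cup P$, so the induction is complete.

Finally, let $P$ be the largest flat. For the chain consisting of $P$ alone, \eqref{eq:homotopy} says that every $g\in M_P$ is a boundary in $C[P,P]$. That is, $M_P\subseteq I_1(P)\cdots I_r(P)$. Write $f$ as a polynomial over $A_P$ in complementary variables. Its coefficients lie in $M_P$, and $I_i=I_i(P)S$, so $f\in I_1\cdots I_r$.
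\end{proof}

We turn to the containment problem. For a flat $P\supseteq I$, let $\walpha_P(I)$ be the skew Waldschmidt constant of the valuation $\ord_P$. By \cite[Lemmas~4.5 and~4.8]{DFMS19}, it is positive and $\ord_P(I^{(s)})\ge s\,\walpha_P(I)$ for all $s$. If $I$ has no embedded primes, then symbolic powers commute with localization, and $\walpha_P(I)$ is the ordinary Waldschmidt constant of $I(P)$.

\begin{theorem}\label{t:resurgence}
Let $I$ be a proper conical ideal, and let $P$ range over the flats containing $I$.
\begin{enumerate}
\item If $s\,\walpha_P(I)\ge r\reg I(P)$ for every $P$, then $I^{(s)}\subseteq I^r$. Hence
\[
\rho(I)\le\max_P\frac{\reg I(P)}{\walpha_P(I)}.
\]
\item The asymptotic resurgence satisfies
\[
\max_P\frac{\alpha(I(P))}{\walpha_P(I)}\le\rho_a(I)\le\max_P\frac{\omega(I(P))}{\walpha_P(I)}.
\]
\item If the maximum in (1) is attained at a flat $P$ for which $I(P)$ has a linear resolution, then $\rho(I)=\rho_a(I)=\alpha(I(P))/\walpha_P(I)$.
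\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:main} with every $I_i=I$. At a flat not containing $I$ the local ideal is the unit ideal, so $\delta_P\le0$ and there is no condition. This gives (1).

The lower bound in (2) is \cite[Theorem~4.10]{DFMS19}, applied to the valuations $\ord_P$. For the upper bound, at most $n-1$ of the indices $j_i$ in the definition of $\delta_P$ are nonzero. So for the power $I^{rt}$ we have
\[
\delta_P\le rt\,\omega(I(P))+(n-1)\big(\reg I(P)-\omega(I(P))\big).
\]
If $s/r$ exceeds every ratio $\omega(I(P))/\walpha_P(I)$, then $st\,\walpha_P(I)\ge\delta_P$ for every $P$ once $t$ is large, and so $I^{(st)}\subseteq I^{rt}$.

Statement (3) follows from (1), (2), and $\rho_a(I)\le\rho(I)$.
\end{proof}

Theorem~\ref{t:main} bounds the degrees in which a product can differ from its saturation. Applied to successive hyperplane sections, it bounds the regularity.

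\begin{theorem}\label{t:regularity}
Let $I_1,\ldots,I_r$ be conical with respect to $\LL$, and suppose that $I_i(P)$ has a linear resolution for every $i$ and every flat $P\ne\m$. Then
\[
\reg(I_1\cdots I_r)\le\reg(I_1)+\cdots+\reg(I_r).
\]
\end{theorem}

\begin{proof}
We may assume that the $I_i$ are proper and that $\m\in\LL$. Put $J=I_1\cdots I_r$ and $d=\sum_i\reg(I_i)$. We use induction on $n$. For $n=1$ the ideals are principal and the claim is clear, so let $n\ge2$.

Suppose $f\in J:\m^\infty$ is homogeneous of degree at least $d$. For a nonzero flat $P\ne\m$ we have $f\in JS_P$, so
\[
\ord_P(f)\ge\sum_i\alpha(I_i(P))=\sum_i\reg I_i(P).
\]
Also $\ord_\m(f)\ge d$. By Theorem~\ref{t:main}, $f\in J$. Thus $H^0_\m(S/J)$ vanishes in degrees at least $d$.

For a finitely generated graded module $M$ and a general linear form $\ell$, the regularity of $M$ is the larger of $\reg(M/\ell M)$ and the top degree of $H^0_\m(M)$ \cite[Proposition~1.2]{CH03}. Choose $\ell$ general for $S/J$ and for each $S/I_i$, and outside every flat other than $\m$. Let a tilde denote images in $S/(\ell)$. Then $\reg(\widetilde I_i)\le\reg(I_i)$ and $\reg(J)\le\max\{d,\reg(\widetilde J)\}$. So it suffices to show that the nonzero ideals $\widetilde I_i$ satisfy the hypotheses of the theorem, with flats $\widetilde P$ for $P\in\LL$.

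There is nothing to check at $\widetilde\m$. If $\widetilde P\neq\widetilde\m$, then $P$ has height at most $n-2$, and $A_P$ maps isomorphically onto $A_{\widetilde P}$. Any flat $L\subseteq P+(\ell)$ is contained in $P$. Otherwise $L+P=P+(\ell)$ would be a flat of height at most $n-1$ containing $\ell$. Now let $Q$ be a prime containing $\ell$ with $\widetilde Q^\flat\subseteq\widetilde P$. Then $Q^\flat\subseteq P+(\ell)$, hence $Q^\flat\subseteq P$, and so $I_iS_Q=I_i(P)S_Q$. Reducing modulo $\ell$ shows that $\widetilde I_i$ is conical, and that $\widetilde I_i(\widetilde P)$ is the isomorphic image of $I_i(P)$. This ideal has a linear resolution, as required.
\end{proof}

\begin{corollary}\label{c:disjoint}
Let $I=P_1^{m_1}\cap\cdots\cap P_k^{m_k}$, where the $m_i$ are positive and the $P_i$ define pairwise disjoint nonempty proper linear subspaces of $\mathbb P^{n-1}$. Then $\reg(I^r)\le r\reg(I)$ for all $r\geq1$, and
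\[
\frac{\alpha(I)}{\walpha(I)}\le\rho_a(I)\le\rho(I)\le\frac{\reg(I)}{\walpha(I)}.
\]
\end{corollary}

\begin{proof}
Take $\LL=\{0,P_1,\ldots,P_k,\m\}$. The ideal $I(P_i)$ is the $m_i$th power of the homogeneous maximal ideal of $A_{P_i}$. It has a linear resolution, and $\reg I(P_i)=\walpha_{P_i}(I)=m_i$. Since $\reg(I)/\walpha(I)\ge1$, the maximum in Theorem~\ref{t:resurgence}(1) is attained at $\m$. Now apply Theorems~\ref{t:resurgence} and~\ref{t:regularity}.
\end{proof}

Call a conical ideal $I$ \emph{locally linear} if $I(P)$ has a linear resolution for every flat $P$. This property is kept when $\LL$ is enlarged. For these ideals all of the bounds above are equalities.

\begin{corollary}\label{c:linear}
A product of locally linear ideals is locally linear, and in particular has a linear resolution. If $I$ is proper and locally linear, then
\[
I^r=\bigcap_PP^{\,r\alpha(I(P))}\quad\text{for all }r\ge1,
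\qquad\text{and}\qquad
\rho(I)=\rho_a(I)=\max_P\frac{\alpha(I(P))}{\walpha_P(I)},
\]
where $P$ ranges over the flats containing $I$. In particular, $I$ is normal.
\end{corollary}

\begin{proof}
Let $I_1,\ldots,I_r$ be locally linear, with a common set of flats, and fix a flat $P$. By Lemma~\ref{l:compatible}, the ideals $I_i(P)\subseteq A_P$ are conical and locally linear with respect to the flats contained in $P$. By Theorem~\ref{t:regularity}, their product has regularity at most $\sum_i\alpha(I_i(P))$, which is its initial degree. This proves the first statement.

The power $I^r$ is contained in the displayed intersection because $\ord_P(I)=\alpha(I(P))$, and Theorem~\ref{t:main} gives the reverse containment. Powers of linear ideals are integrally closed, so $I$ is normal. The formula for the resurgence is Theorem~\ref{t:resurgence}(3).
\end{proof}

\begin{example}\label{ex:linear}
The following ideals are locally linear.
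\begin{enumerate}
\item Polymatroidal ideals, with respect to any basis of $S_1$~\cite{CH03,HRV13}.
\item The ideal generated by all $a$-fold products from a list of at least $a$ nonzero linear forms. Such an ideal has a linear resolution by a theorem of Burity, Toh\v{a}neanu, and Xie~\cite{BTX24}. At a flat, the forms outside the flat become units, so the local ideal is the unit ideal or is again of this type.
\item The ideal of a disjoint union of fat linear subspaces with $\alpha(I)=\reg(I)$. Over an algebraically closed field, the theorem of Hartshorne and Hirschowitz~\cite{HH82} shows that this includes $k$ general lines in $\mathbb P^N$, $N\ge3$, when $k(t+1)=\binom{t+N}{N}$. The value $(t+1)/\walpha(I)$, found in~\cite{GHV13} for their asymptotic resurgence, is therefore also their resurgence.
\end{enumerate}
By Corollary~\ref{c:linear}, any product of proper ideals from this list, in any relative position, is normal, has a linear resolution, and satisfies $\rho=\rho_a$.
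\end{example}

\begin{remark}
Linearity of the flats enters the proof of Theorem~\ref{t:main} through the decompositions $A_P=A_{P'}\otimes_\kk\kk[W(P',P)]$. They allow a choice made in the directions normal to a flat to be spread along the whole flat. A nonlinear subvariety need not have such a product structure, even on its formal neighborhood. Its cohomology can then contribute further obstructions, which Lemma~\ref{l:local} does not control.
\end{remark}

\end{document}
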